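\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{indentfirst}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\newtheorem{defi}{Definition}[section]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\rule{\textwidth}{1.5pt}\vspace{0.5cm}

{\Large\bf Convex Surfaces of Constant Curvature\\[0.2cm]
with Prescribed Singularities}

\vspace{0.3cm}\rule{\textwidth}{1.5pt}
\end{center}
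\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a non-planar compact set of $\R^3$ lies on at most two closed convex surfaces having a given constant curvature $K>0$ outside it, and we find the exact number of solutions of the associated obstacle problem. As a consequence, we characterize the finite sets which are the singular set of a peaked sphere and show that each of them is the singular set of at most two.
\end{abstract}

\section{Introduction}

Complete convex surfaces of constant curvature are scarce. In $\R^3$, those with $K>0$ are round spheres, and in $\Hy^3$ the flat ones are horospheres and cylinders. Both theories become much richer when isolated singularities are allowed. The embedded isolated singularities were classified in \cite{GMi} for flat surfaces in $\Hy^3$ and in \cite{GHM} for $K>0$ in $\R^3$. Corro, Mart\'inez and Mil\'an \cite{CMM} studied the complete flat surfaces with one end and at most two such singularities, and raised the problem of the compact or complete examples with any finite number of them. Problems of this kind had been solved for the Hessian one equation in \cite{GMM} and for maximal surfaces in \cite{FLS}.

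The closed convex surfaces in $\R^3$ with constant $K>0$ and finitely many singularities are called \emph{peaked spheres}. G\'alvez, Hauswirth and Mira \cite{GHM} showed that those with $n\geq3$ singularities form a $(3n-6)$-dimensional family, parametrized by their intrinsic metrics. This says little about their shape, and they left open the problem of deciding which finite sets of $\R^3$ are the singular set of a peaked sphere. For compact convex flat surfaces in $\Hy^3$, the maximum principle is enough to show that the singular points determine the surface (Proposition \ref{flat}). When $K>0$ the maximum principle fails, and we will see that uniqueness fails too.

The same difficulty appears in the Plateau problem. Thanks to the works \cite{HRS}, \cite{GS1}, \cite{GS2}, \cite{TW} and \cite{Sm}, one can construct a small solution inside any suitable outer barrier. But a circle also bounds a large spherical cap, which no barrier controls (see the introduction of \cite{Sm}). For constant mean curvature, the existence of a second solution is Rellich's conjecture, proved in \cite{BC} and \cite{St}. For constant Gauss curvature we know of no earlier general result giving either a second solution or a bound on the number of solutions.

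Our purpose is to count the convex solutions, with no assumption on the regularity of the prescribed set $A$. We prove the following.
\begin{itemize}
\item \emph{A non-planar compact set $A\subset\R^3$ lies on at most two closed convex surfaces which are smooth with curvature $K$ outside $A$} (Theorem \ref{two}). In particular, a Jordan curve bounds at most two convex discs of curvature $K$ on each side (Corollary \ref{plateau}).
\item \emph{If $A$ is compact and not contained in a line, the obstacle problem for $A$ has exactly two solutions for $K$ below a critical value, one at that value and none above it}, the round solutions being counted as one (Theorem \ref{exact}).
\item \emph{A set of $n\geq 3$ points is the singular set of a peaked sphere of curvature $K$ if and only if it lies in a convex body of curvature at least $K$, and each of its points can be separated from the others by such a body. It is then the singular set of one or two peaked spheres} (Theorem \ref{peaked}), and both cases occur.
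\end{itemize}

The exposition is divided in the following way.

In Section 2 we compare two solutions. The distances between them satisfy two differential inequalities, which decide their stability. We also prove that two solutions are nested unless both are round, by means of the equality case of Minkowski's quadratic inequality due to Shenfeld and van Handel \cite{SvH}.

In Section 3 we construct a one-parameter family which contains all the solutions of the obstacle problem. It comes from the external Urysohn problem, whose optimality conditions were studied by Kutateladze \cite{Ku}. The Brunn--Minkowski theory was used in a different way in \cite{AS} to produce surfaces of constant curvature.

Section 4 contains the proofs of the results above and a comparison with $\Hy^3$. The scheme of first ordering the solutions and then excluding three ordered ones is modelled on the Ambrosetti--Prodi theory of semilinear equations, \cite{AP}, \cite{Be}. The facts that we need about mixed volumes are collected in the Appendix.

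\section{Convex $K$-surfaces with singularities}

A \emph{convex body} is a compact convex set with interior points, and a \emph{closed convex surface} is the boundary of one. We refer to \cite{Sc} for their general theory. We write $\sigma$ for the area measure of $\Sp^2$, $|E|$ for the area of a set $E$, and $h_A(\xi)=\max_{x\in A}\langle x,\xi\rangle$, $\xi\in\Sp^2$, for the support function of a compact set $A\neq\emptyset$.

Let $P\subset\R^3$ be a convex body. For $E\subset\partial P$, let $\nu_P(E)$ be the set of outer unit normals at the points of $E$. The \emph{surface area measure} $S_P$ assigns to a Borel set $\omega\subset\Sp^2$ the area of the set of points of $\partial P$ having a normal in $\omega$. By Minkowski's theorem, $S_P$ determines $P$ up to translation. It extends, in a weakly continuous way, to all compact convex sets.

\begin{defi}
Let $K>0$ and let $A\subset\R^3$ be compact and non-empty. A convex body $P$ is called $K$-convex if $KS_P\leq\sigma$. It is a $K$-solution for $A$ if $A\subset P$ and
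$$\Sigma_P=\partial P\setminus A$$
is a (possibly empty) smooth surface of Gauss curvature $K$. A $K$-solution spans $A$ if $A\subset\partial P$. It is a $K$-hull of $A$ if it is $K$-convex, and it is round if it is a ball of radius $1/\sqrt K$.
\end{defi}

Thus the spanning solutions solve the Plateau problem for $A$, and the $K$-hulls solve the obstacle problem.

If $P$ is a $K$-solution, the tangent plane at $x\in\Sigma_P$ meets $P$ only at $x$, because the curvature at $x$ is positive. Hence $x$ lies on no segment of $\partial P$, the Gauss map is injective on $\Sigma_P$, and the points of $\Sigma_P$ contribute at most $\sigma/K$ to $S_P$. Moreover,
\begin{equation}\label{free}
KS_P=\sigma\quad\text{on the open set }\{h_P>h_A\}.
\end{equation}
In particular, when $A$ is finite every $K$-solution is a $K$-hull.

Almost every point of a convex surface has only one normal. So a body $P$ is $K$-convex if and only if
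\begin{equation}\label{curv}
\sigma(\nu_P(E))\geq K|E|\quad\text{for every Borel set }E\subset\partial P,
\end{equation}
that is, if its curvature is at least $K$ in the sense of Alexandrov. Both sides of (\ref{curv}) are measures. It follows that $K$-convexity is a local property, and that a body which is the intersection of two $K$-convex bodies is $K$-convex.

\begin{pro}\label{reg}
Let $P$ be a $K$-convex body.
\begin{enumerate}
\item $\partial P$ contains no segment.
\item If equality holds in (\ref{curv}) for all Borel subsets of an open set $O\subset\partial P$, then $O$ is smooth with curvature $K$.
\item If $M\subset P$ is a convex body whose boundary is smooth near $x\in\partial M\cap\partial P$, then the curvature of $\partial M$ at $x$ is at least $K$.
\item If $P$ is a $K$-hull of $A$ and $P_j\to P$ are $K_j$-hulls of $A$ with $K_j\to K$, then $\Sigma_{P_j}\to\Sigma_P$ smoothly on compact sets.
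\end{enumerate}
\end{pro}
\begin{proof}
These are standard facts about the Monge--Amp\`ere equation, for which we refer to \cite{F}. Locally, $\partial P$ is the graph of a convex Lipschitz function $u$, and (\ref{curv}) gives $\det D^2u\geq K$ in the sense of Alexandrov. In two variables this forces $u$ to be strictly convex, which is (1). The comparison principle with quadratic polynomials, applied over the tangent plane of $\partial M$ at $x$, gives (3).

In (2), $u$ is a strictly convex Alexandrov solution of $\det D^2u=K(1+|Du|^2)^2$. The right hand side lies between two positive constants, so Caffarelli's interior estimates give $u\in C^{1,\alpha}$ and then $u\in C^{2,\alpha}$. Schauder theory gives smoothness. These estimates are uniform along a sequence converging to a strictly convex solution, and this proves (4).
\end{proof}

Let $\Sigma$ be a convex surface of constant curvature $K>0$, with position vector $X$, outer normal $N$, shape operator $B=dN>0$ and $H=\tr B$. We say that $\Sigma$ is \emph{stable} if
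$$\cI(\zeta)=\int_\Sigma\left(\langle B^{-1}\nabla\zeta,\nabla\zeta\rangle-H\zeta^2\right)\geq0$$
for every Lipschitz function $\zeta$ with compact support in $\Sigma$. This notion is invariant under dilations, and so are the remaining statements of this section. We take $K=1$ in their proofs.

When $K=1$, $B^{-1}$ is the cofactor tensor of $B$. So it has trace $H$ and, by the Codazzi equation, no divergence. We set
$$\Box u=\dv(B^{-1}\nabla u)=\tr(B^{-1}\nabla^2u),\qquad Lu=\Box u+Hu .$$
Then $\Box X=-2N$ and $\Box N=\Delta X=-HN$. We shall often use that
\begin{equation}\label{amgm}
\tr(TG)\geq2\sqrt{\det G}
\end{equation}
for symmetric $2\times2$ matrices $T>0$ and $G\geq0$ with $\det T=1$.

\begin{pro}\label{outer}
Let $M\subset Q$ be $K$-solutions for $A$. Then every component of $\Sigma_M$ which is not contained in $\partial Q$ is stable.
\end{pro}
\begin{proof}
At each point of $\Sigma_M$, let $f\geq0$ be the largest number such that $Y=X+fN\in Q$. Either $Y=X$ or $Y\notin M$, so $Y\notin A$, that is, $Y\in\Sigma_Q$. The normal line comes from the interior of $Q$, and therefore leaves $Q$ transversally at $Y$. Hence $f$ is smooth. We claim that
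\begin{equation}\label{super}
Lf\leq-2f^2 .
\end{equation}

Let $e_1,e_2$ be an orthonormal principal basis at a point, with principal curvatures $\kappa_1,\kappa_2$, and put $f_i=df(e_i)$. Then $dY(e_i)=(1+f\kappa_i)e_i+f_iN$, and
$$\widetilde N=N-\sum_i\frac{f_i}{1+f\kappa_i}\,e_i$$
is an outer normal of $Q$ at $Y$. Write $v=|\widetilde N|$ and
$$\Pi=(1+f\kappa_1)(1+f\kappa_2)=1+fH+f^2 .$$
In this basis the first fundamental form of $Y$ has determinant $v^2\Pi^2$. The form $G=-\langle\nabla^2Y,\widetilde N\rangle$ is $v$ times its second fundamental form. As $\Sigma_Q$ has curvature one, $G>0$ and $\det G=v^4\Pi^2$. On the other hand,
$$\Box Y=(\Box f-2-fH)N+2\nabla f .$$
Thus (\ref{amgm}), with $T=B^{-1}$, gives
$$2+fH-\Box f+2\sum_i\frac{f_i^2}{1+f\kappa_i}\ \geq\ 2v^2\Pi\ =\ 2\Pi+2\sum_i\frac{\Pi f_i^2}{(1+f\kappa_i)^2}.$$
Since $\Pi\geq1+f\kappa_i$, we get $2+fH-\Box f\geq2\Pi$, which is (\ref{super}).

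In particular $\Box f\leq0$. By the strong maximum principle, $f>0$ on any component which is not contained in $\partial Q$. On such a component, multiplying $Lf\leq0$ by $\zeta^2/f$ and integrating by parts yields $\cI(\zeta)\geq0$.
\end{proof}

\begin{pro}\label{inner}
Let $M$ be a $K$-solution for $A$, and let $P\supset A$ be a convex body with $KS_P\leq\sigma$ on $\{h_M>h_P\}$. Then every stable component of $\Sigma_M$ is contained in $P$.
\end{pro}
\begin{proof}
Let $d=\dist(\cdot,P)$. Outside $P$, the nearest point projection $\pi(x)=x-d(x)Dd(x)$ is Lipschitz, so $d$ is locally $C^{1,1}$. Where $Dd$ is differentiable, $D^2d$ has the eigenvalue $0$ in the direction $Dd$ and two further eigenvalues $\mu_1,\mu_2\in[0,1/d]$. Consider the open set
$$\Omega=\{x\notin P:\ h_M(Dd(x))>h_P(Dd(x))\}.$$
It contains $M\setminus P$, since $\langle x,Dd(x)\rangle=h_P(Dd(x))+d(x)$.

On a level surface of $d$, the maps $\pi$ and $Dd$ have Jacobians
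$$J_1=(1-d\mu_1)(1-d\mu_2),\qquad J_2=\mu_1\mu_2 .$$
Let us first see that $J_1\leq J_2$ almost everywhere in $\Omega$. Let $E\subset\Omega$ be a compact subset of a level surface, at whose points $Dd$ is differentiable and $J_1>J_2$. Suppose that $x\neq x'$ are points of $E$ with $\pi(x)=\pi(x')$. Then $\pi$ is constant on the segment $[x,x']$ and, as $J_1(x)>0$, this segment is parallel to $Dd(x)$. So $P$ has two opposite normals at $\pi(x)$, which is impossible for a body. Hence $\pi$ is injective on $E$, and the area formula gives
$$\int_EJ_1=|\pi(E)|\leq S_P(Dd(E))\leq\sigma(Dd(E))\leq\int_EJ_2 .$$
Thus $|E|=0$, and our assertion follows from the coarea formula.

The inequality $J_1\leq J_2$ implies $(\mu_1+d)(\mu_2+d)\geq1+d^2$. The matrix $G=D^2d+d\,I$ has eigenvalues $d,\mu_1+d,\mu_2+d$. So, for a unit vector $e$ and $c=\langle Dd,e\rangle$,
$$\det(G|_{e^\perp})=\langle(\cof G)e,e\rangle\geq(1+d^2)c^2+d^2(1-c^2)=c^2+d^2 .$$
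Put $\eta(s)=2(\sqrt{1+s^2}-1)$. The expression $\sqrt{c^2+d^2}-c$ decreases with $c$, and $c\leq1$. Hence, by (\ref{amgm}), every positive symmetric endomorphism $T$ of $e^\perp$ with $\det T=1$ satisfies
\begin{equation}\label{lin}
\tr(T\,D^2d|_{e^\perp})+(\tr T)\,d-2\langle Dd,e\rangle\geq\eta(d)\quad\text{a.e. in }\Omega .
\end{equation}

For fixed $(e,T)$, the left hand side of (\ref{lin}) is linear in $d$ with constant coefficients. So, on any compact subset of $\Omega$ and for small $\delta$, the mollification $d_\delta$ satisfies (\ref{lin}) at every point and for every $(e,T)$, with the mollification of $\eta(d)$ on the right. At a point of $\Sigma_M\setminus P$ we choose $(e,T)=(N,B^{-1})$, and the left hand side becomes $L(d_\delta|_{\Sigma_M})$. Letting $\delta\to0$, we find that $a=d|_{\Sigma_M}$ satisfies
\begin{equation}\label{sub}
La\geq\eta(a)\quad\text{weakly on }\Sigma_M\setminus P .
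\end{equation}

Now let $\Sigma$ be a component of $\Sigma_M$ which is not contained in $P$. Its boundary lies in $A\subset P$, so for $\ep>0$ the function $\zeta=(a-\ep)^+$ on $\Sigma$ has compact support in $\Sigma\setminus P$. Testing (\ref{sub}) with $\zeta$, we get
$$\cI(\zeta)\leq\ep\int_\Sigma H\zeta-\int_\Sigma\eta(a)\zeta .$$
The map $X+N$ sends $\Sigma$ injectively into a closed convex surface, with Jacobian $2+H$. Therefore $\int_\Sigma H<\infty$. As $\ep\to0$, the right hand side tends to $-\int_\Sigma a\,\eta(a)<0$, and $\Sigma$ is not stable.
\end{proof}

In order to treat the Plateau and obstacle problems together, we call two $K$-solutions $P,Q$ for $A$ \emph{compatible} if both are $K$-hulls, or if both span $A$ and they have a common interior point. Compatible solutions satisfy:
\begin{itemize}
\item[\textbf{(A)}] $KS_P\leq\sigma$ and $KS_Q\leq\sigma$ on $\{h_P\neq h_Q\}$.
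\item[\textbf{(B)}] $\partial P$ and $\partial Q$ contain the same segments.
\end{itemize}
For $K$-hulls this follows from the definition and Proposition \ref{reg}. In the spanning case, a segment in either boundary lies in $A$, which gives \textbf{(B)}. The radial functions of $P$ and $Q$ from a common interior point are Lipschitz, so their differentials agree almost everywhere on the set where their values agree. Hence, at almost every $x\in A$, the two bodies have the same unique normal $\xi$, and $h_P(\xi)=\langle x,\xi\rangle=h_Q(\xi)$. So $A$ contributes nothing to $S_P$ or $S_Q$ on $\{h_P\neq h_Q\}$, and \textbf{(A)} holds.

Let $\cD$ be the vector space of differences of support functions.

\begin{pro}\label{split}
Let $P,Q$ be compatible $K$-solutions. Suppose that $h_Q-h_P=\phi_1+\phi_2$, where $\phi_1,\phi_2\in\cD\setminus\{0\}$ do not change sign and $\phi_1\phi_2=0$. Then $P$ and $Q$ are round.
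\end{pro}
\begin{proof}
Set $\phi=h_Q-h_P$. By (\ref{free}) and \textbf{(A)}, we have $S_Q=\sigma\geq S_P$ on $\{\phi>0\}$ and $S_P=\sigma\geq S_Q$ on $\{\phi<0\}$. Consider the Minkowski sum $M=P+Q$. As $S_M\geq S_P+S_Q$, the support of $S_M$ contains $\{\phi\neq0\}$.

Let $V$ be the mixed volume, extended trilinearly to $\cD$. Theorem \ref{mixed} gives $V(\phi_1,\phi_2,M)=0$, and so
\begin{equation}\label{pos}
V(\phi_i,\phi_i,M)=V(\phi_i,h_Q-h_P,h_Q+h_P)=\frac13\int\phi_i\,d(S_Q-S_P)\geq0 .
\end{equation}
The numbers $\int\phi_i\,dS_M$ are not zero. Choose $c\neq0$ so that $\psi=\phi_1+c\phi_2$ has $\int\psi\,dS_M=0$. By (\ref{pos}), $V(\psi,\psi,M)\geq0$. Then Theorem \ref{mixed} shows that $V(\psi,\psi,M)=0$ and that $\psi$ agrees with a linear function $\ell\neq0$ on $\{\phi\neq0\}$. In particular, both integrals in (\ref{pos}) vanish, and
\begin{equation}\label{both}
S_P=S_Q=\sigma\quad\text{on }\{\phi\neq0\}.
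\end{equation}

The open set $\{\phi_i\neq0\}$ lies in one of the two components of $\{\ell\neq0\}$, and $\ell$ vanishes on its boundary. So it is that whole hemisphere. In suitable coordinates we therefore have
$$\phi(\xi)=\alpha\xi_3\quad\text{for }\xi_3\geq0,\qquad\phi(\xi)=\beta\xi_3\quad\text{for }\xi_3\leq0,\qquad\alpha\beta\neq0 .$$
The support function on the closed upper hemisphere determines the union of the downward rays issuing from the body, and similarly on the lower one. It follows that $P$ and $Q$ have the same projection $D$ to the horizontal plane. Moreover, if $[s,t]$ is the vertical chord of $P$ over $y\in D$, then the chord of $Q$ over $y$ is $[s+\beta,t+\alpha]$.

For $y\in\partial D$, these chords lie in $\partial P$ and $\partial Q$. If one of them had positive length, they would coincide by \textbf{(B)}, against $\alpha\neq0$. So $P$ and $Q$ meet the cylinder $\partial D\times\R$ in sets of zero area, that is, $S_P$ and $S_Q$ vanish on the equator. Now (\ref{both}) gives $S_P=S_Q=\sigma$, and both bodies are unit balls.
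\end{proof}

\begin{teo}\label{nested}
If two compatible $K$-solutions are not both round, then one of them contains the other.
\end{teo}
\begin{proof}
Otherwise $\phi=h_Q-h_P$ changes sign. Its positive part is $h_{P\cup Q}-h_P\in\cD$, and Proposition \ref{split} applies to $\phi_1=\phi^+$ and $\phi_2=\phi-\phi^+$.
\end{proof}

\section{Canonical examples}

In this section we construct all the $K$-hulls of a given set, for all values of $K$ at once.

\subsection{Rotational examples}

Let $A$ be a circle of radius one. For $K<1$ there are two balls of radius $1/\sqrt K$ whose boundaries contain $A$. Their intersection is a lens, and it is a $K$-hull of $A$. So is any ball of radius $1/\sqrt K$ which contains $A$.

These bodies form a continuous family. It starts at the flat disc, grows through the lenses to the unit ball, and continues through the larger concentric balls. Along it, $K$ increases from $0$ to $1$ and then decreases to $0$. We are going to construct the analogous family for an arbitrary set.

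\subsection{Examples with a prescribed obstacle}

Let $A$ be a compact set which is not contained in a line. Put $C=\conv A$ and let $R$ be the radius of the smallest ball containing $A$. For a compact convex set $Q$, we write $V(Q)$ for its volume and
$$w(Q)=\int_{\Sp^2}h_Q\,d\sigma,\qquad w_0=w(C).$$
Thus $w$ is $2\pi$ times the mean width. The external Urysohn problem, see \cite{Ku}, reads as follows for $t>w_0$:
\begin{equation}\label{ury}
\text{maximize $V(Q)$ among the compact convex $Q\supset A$ with $w(Q)\leq t$.}
\end{equation}

\begin{pro}\label{max}
For $t>w_0$, problem (\ref{ury}) has a solution. There is a number $k(t)>0$ such that every solution is a $k(t)$-hull of $A$ with $w=t$. Conversely, any $K$-hull with $w=t$ solves (\ref{ury}), and $K=k(t)$. The solution is unique unless all solutions are round.
\end{pro}
\begin{proof}
A maximizer $M$ exists by Blaschke's selection theorem. Comparison with outer parallel bodies shows that $V(M)>0$ and $w(M)=t$. In particular, $U=\{h_M>h_A\}$ is not empty.

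Let $g\in C(\Sp^2)$ have $\int g\,d\sigma=0$ and be non-negative outside a compact subset of $U$. For small $s>0$, the body
$$\{x:\ \langle x,\xi\rangle\leq h_M(\xi)+sg(\xi)\ \text{ for all }\xi\in\Sp^2\}$$
contains $A$ and has $w\leq t$. By Alexandrov's variational lemma \cite[Lemma 7.5.3]{Sc}, the derivative of its volume at $s=0$ is $\int g\,dS_M$. Hence $\int g\,dS_M\leq0$.

Fix a continuous $g_0$ with compact support in $U$ and $\int g_0\,d\sigma=1$, and set $\lambda=\int g_0\,dS_M$. We apply the above inequality to $g=\varphi-(\int\varphi\,d\sigma)g_0$, first for $\varphi\geq0$ and then for any $\varphi$ with compact support in $U$. The result is
$$S_M\leq\lambda\sigma\ \text{ on }\Sp^2,\qquad S_M=\lambda\sigma\ \text{ on }U .$$
So $\lambda>0$ and $M$ is $(1/\lambda)$-convex. By Proposition \ref{reg}, each support plane meets $M$ at only one point. Therefore any Borel set $E\subset\partial M\setminus A$ has $\nu_M(E)\subset U$ and
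$$|E|=S_M(\nu_M(E))=\lambda\,\sigma(\nu_M(E)).$$
By Proposition \ref{reg} again, $M$ is a $(1/\lambda)$-hull of $A$.

Conversely, let $M$ be any $K$-hull and let $Q\supset A$ be compact and convex. By (\ref{free}), the non-negative measure $\sigma-KS_M$ is carried by $\{h_M=h_A\}$, where $h_Q\geq h_M$. Together with Minkowski's first inequality, this gives
\begin{equation}\label{mink}
\begin{split}
w(Q)-w(M)&\geq K\int(h_Q-h_M)\,dS_M\\
&\geq3K\,V(M)^{2/3}\left(V(Q)^{1/3}-V(M)^{1/3}\right).
\end{split}
\end{equation}
Hence, if $w(M)=t$, then $M$ solves (\ref{ury}). By the equality case of Minkowski's inequality, every other solution is a translate of $M$. As $1/K$ is the essential supremum of the density of $S_M$, the number $K$ depends only on $t$. Finally, two different translates are not nested, so they are round by Theorem \ref{nested}.
\end{proof}

For $w_0<t\leq4\pi R$ the solution of (\ref{ury}) is unique, and we denote it by $M_t$. For $t>4\pi R$ the solutions are the balls of radius $t/(4\pi)$ containing $A$, and we let $M_t$ be the one concentric with the smallest ball containing $A$.

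The only possible $K$-hull with $w=w_0$ is $C$. Since $S_C\neq0$, there is a largest number $k_0\geq0$ with $k_0S_C\leq\sigma$. It vanishes if $A$ is finite or planar, because then $S_C$ has atoms. If $k_0>0$, then $C$ is a strictly convex body and $\partial C\subset A$. So $C$ is a $K$-hull exactly when $K\leq k_0$. To include these hulls, we set $t_0=w_0-k_0$ and
$$M_t=C,\qquad k(t)=t-t_0\qquad\text{for }t_0<t\leq w_0 .$$
The bodies $M_t$, $t>t_0$, are the \textbf{canonical examples}. Up to translations of the round ones, the $K$-hulls of $A$ are in one-to-one correspondence with the roots of $k(t)=K$.

\begin{pro}\label{cont}
The maps $t\mapsto M_t$ and $t\mapsto k(t)$ are continuous on $]t_0,\infty[$. Moreover, $M_t\to C$ as $t\to t_0$, and $k(t)\to0$ at both ends of the interval.
\end{pro}
\begin{proof}
By the Brunn--Minkowski inequality, $V(M_t)^{1/3}$ is concave on $]w_0,\infty[$, and hence continuous. So limits of solutions of (\ref{ury}) are solutions, and $M_t$ is continuous on this interval by uniqueness and our choice of the balls. The function $k$ is continuous there too, because (\ref{free}) gives
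$$k(t)\int(h_{M_t}-h_A)\,dS_{M_t}=t-w_0 .$$
For large $t$ we have $k(t)=(4\pi/t)^2\to0$.

Let $t$ decrease to $w_0$. Any limit of $M_t$ contains $C$ and has the same mean width, so $M_t\to C$. Passing to the limit in $k(t)S_{M_t}\leq\sigma$, we get $\limsup k(t)\leq k_0$. This finishes the proof if $k_0=0$. If $k_0>0$, we add the inequalities (\ref{mink}) for the pairs $(C,M_t)$ and $(M_t,C)$. As $V(M_t)>V(C)$, we obtain
$$k(t)V(M_t)^{2/3}\geq k_0V(C)^{2/3},$$
and so $k(t)\to k_0=k(w_0)$. On $]t_0,w_0]$ the assertions are clear.
\end{proof}

\section{Characterizations}

\begin{pro}\label{three}
There are no three pairwise compatible $K$-solutions $P\subsetneq M\subsetneq Q$ for the same set $A$.
\end{pro}
\begin{proof}
Suppose that they exist. By \textbf{(A)} and Propositions \ref{outer} and \ref{inner}, each component of $\Sigma_M$ is contained in $\partial Q$ or in $P$. Consider the non-negative and non-zero functions
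$$\phi_1=h_M-h_P,\qquad\phi_2=h_Q-h_M .$$
If $\phi_1(\xi)>0$, then $\xi$ is the normal of $M$ at a point $x\in\Sigma_M\setminus P$, and so $x\in\partial Q$. A support plane of $Q$ at $x$ also supports $M$, so it is the tangent plane of $\Sigma_M$ at $x$. Hence $\phi_2(\xi)=0$.

Thus $\phi_1\phi_2=0$. By Proposition \ref{split}, $P$ and $Q$ are balls of the same radius, which contradicts $P\subsetneq Q$.
\end{proof}

\begin{teo}\label{two}
Let $A\subset\R^3$ be a compact set which is not contained in a plane, and let $K>0$. At most two closed convex surfaces contain $A$ and are smooth with curvature $K$ outside $A$. If there are two, one of them encloses the other.
\end{teo}
\begin{proof}
The bodies bounded by these surfaces are pairwise compatible, because $\conv A$ has interior points. At most one of them is round, because two different spheres meet in a planar set. Now apply Theorem \ref{nested} and Proposition \ref{three}.
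\end{proof}

By a \emph{convex $K$-disc} we mean a closed topological disc $\Sigma\subset\R^3$ which lies on the boundary of $P=\conv\Sigma$ and is smooth with curvature $K$ away from its boundary curve $\Gamma$. A face of $P$ with more than one point contains no point of $\Sigma\setminus\Gamma$. So the complementary closed disc $A$ of $\partial P$ lies in $\conv\Gamma$.

If $\Gamma$ is not planar, $A$ is one of the two discs into which $\Gamma$ divides the boundary of $\conv\Gamma$. If $\Gamma$ is planar, $A$ is the plane region bounded by $\Gamma$, and $P$ lies in one of the two half-spaces. In both cases there are two possibilities, which we call the two \emph{sides} of $\Gamma$.

\begin{cor}\label{plateau}
A Jordan curve in $\R^3$ bounds at most two convex $K$-discs on each side.
\end{cor}
\begin{proof}
The convex hulls of the discs on one side span the same set $A$, and any two have a common interior point. None of them is round, since $A\subset\conv\Gamma$. We conclude as in Theorem \ref{two}.
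\end{proof}

The spherical caps bounded by a circle show that this is sharp.

\begin{teo}\label{exact}
Let $A\subset\R^3$ be a compact set which is not contained in a line. There is a number $K^*>0$ such that, if all round $K$-hulls are counted as one, $A$ has
\begin{enumerate}
\item exactly two $K$-hulls for $0<K<K^*$,
\item exactly one for $K=K^*$,
\item none for $K>K^*$.
\end{enumerate}
The set $A$ lies in some $K$-convex body if and only if $K\leq K^*$. In that case one of its $K$-hulls, called the small one, is contained in every $K$-convex body which contains $A$.
\end{teo}
\begin{proof}
Different roots of $k(t)=K$ give $K$-hulls of different mean widths, so at most one of them is round. By Theorem \ref{nested} and Proposition \ref{three}, $k$ takes each value at most twice. By Proposition \ref{cont}, it has a maximum $K^*=k(t^*)$ and takes each value of $]0,K^*[$ on both sides of $t^*$, hence exactly once on each side. There is no second maximum point, since the values taken between two such points would be taken at least three times. So $k$ increases strictly on $]t_0,t^*]$ and decreases strictly on $[t^*,\infty[$. This proves (1), (2) and (3).

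Let $s:\,]0,K^*]\to\,]t_0,t^*]$ be the continuous inverse of $k$ on the first interval, and let $P\supset A$ be $K$-convex. Denote by $P_\ep$ the image of $P$ under the dilation of ratio $1+\ep$ about a fixed interior point. It is $K_\ep$-convex, with $K_\ep=K/(1+\ep)^2$, and it contains $C$ in its interior. So $M_t$ lies in the interior of $P_\ep$ for $t$ close to $t_0$, but not for large $t$.

At the first value $t_\ep$ for which this fails, $M_{t_\ep}\subset P_\ep$ touches $\partial P_\ep$ at a point outside $A$. Proposition \ref{reg} gives $k(t_\ep)\geq K_\ep$. Therefore $K_\ep\leq K^*$ and $s(K_\ep)\leq t_\ep$, and so $M_{s(K_\ep)}\subset P_\ep$. Letting $\ep\to0$, we obtain $K\leq K^*$ and $M_{s(K)}\subset P$.
\end{proof}

We turn to isolated singularities. The \emph{singular set} of a peaked sphere is the set of points near which it is not smooth. The peaked spheres of curvature $K$ with singular set $A$ are the boundaries of those $K$-hulls of $A$ which are singular at every point of $A$. In particular, each of them bounds a canonical example.

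\begin{teo}\label{peaked}
Let $A\subset\R^3$ be a set of $n\geq3$ points and let $K>0$. Then $A$ is the singular set of a peaked sphere of curvature $K$ if and only if
\begin{itemize}
\item[\textbf{(C1)}] $A$ is contained in a $K$-convex body, and
\item[\textbf{(C2)}] for each $p\in A$, some $K$-convex body contains $A\setminus\{p\}$ but not $p$.
\end{itemize}
There are at most two such peaked spheres, and at most one if $A$ lies in a ball of radius $1/\sqrt K$. If there are two, one encloses the other. Each of them is invariant under all the isometries which preserve $A$.
\end{teo}
\begin{proof}
If $A$ lies on a line, \textbf{(C2)} fails and, by Proposition \ref{reg}, there is no peaked sphere. So we assume that it does not. The bounds on the number follow from Theorem \ref{exact}, since a ball of radius $1/\sqrt K$ containing $A$ is a $K$-hull without singularities. Theorem \ref{nested} gives the inclusion. An isometry preserving $A$ maps a non-round $K$-hull onto a $K$-hull of the same volume, hence onto itself by Theorem \ref{nested}.

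Let us prove that the conditions are necessary. Take $K=1$ and let $\partial P$ be a peaked sphere with singular set $A$. Then $P$ is $1$-convex, which gives \textbf{(C1)}. Let $p\in A$. We have $\sigma(\nu_P(\{p\}))>0$, since otherwise $\partial P$ would be smooth near $p$ by Proposition \ref{reg}. So the normal cone at $p$ has interior points, and we can choose coordinates with $p=0$ and $P\subset\{x_3\geq c|x|\}$ for some $c>0$.

Let $Z$ be the unit ball centered at $z=(0,0,1+\delta/2)$. On $P\cap\{x_3=\delta\}$ we have $|x-z|^2\leq1-\delta+\delta^2/c^2$. So, for small $\delta>0$, this slice lies in the interior of $Z$. Then
$$P'=(P\cap\{x_3\geq\delta\})\cup(P\cap Z\cap\{x_3\leq\delta\})$$
is convex, because a segment joining the two pieces crosses their common slice. Near each of its points, $P'$ coincides with $P$ or with $P\cap Z$, so it is $1$-convex. It omits $p$ and, for small $\delta$, contains $A\setminus\{p\}$. This is \textbf{(C2)}.

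Conversely, \textbf{(C1)} means that $K\leq K^*$. Let $M$ be the small $K$-hull of $A$. The surface $\Sigma_M$ is connected, and we claim that
\begin{equation}\label{stable}
\Sigma_M\ \text{is stable.}
\end{equation}
For $K<K^*$ there is a strictly larger $K$-hull, and (\ref{stable}) follows from Proposition \ref{outer}. The case $K=K^*$ follows by passing to the limit, thanks to the smooth convergence in Proposition \ref{reg}.

Suppose that some $p\in A$ is not a singular point of $\partial M$. Then $p$ is either interior to $M$ or a smooth boundary point, and $M$ is a $K$-solution for $A'=A\setminus\{p\}$. The connected surface $\partial M\setminus A'$ is still stable, as one sees by multiplying a test function by logarithmic cut-off functions around $p$. Let $P$ be the body given by \textbf{(C2)}. Proposition \ref{inner}, applied to $A'$, shows that $\partial M\setminus A'\subset P$. Hence $p\in M\subset P$, a contradiction. So $\partial M$ is a peaked sphere with singular set $A$.
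\end{proof}

Conditions \textbf{(C1)} and \textbf{(C2)} say that $A$ is in convex position, with $K$-convex bodies in the role of convex sets. They are not closed formulas in the coordinates of the points, but they can be verified by exhibiting bodies such as balls or ellipsoids, without solving any equation.

\begin{cor}\label{examples}
Let $A\subset\R^3$ be a set of $n\geq3$ points.
\begin{enumerate}
\item If $A$ is the vertex set of a convex polygon or polyhedron, the curvatures of the peaked spheres with singular set $A$ fill a bounded interval with infimum $0$. Otherwise there is no such peaked sphere.
\item Suppose that the isometries preserving $A$ act transitively on it, as for a regular polygon or polyhedron. Then $K^*>1/R^2$, and the number of peaked spheres of curvature $K$ with singular set $A$ is one for $K\leq1/R^2$, two for $1/R^2<K<K^*$, one for $K=K^*$ and zero for $K>K^*$.
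\end{enumerate}
\end{cor}
\begin{proof}
Conditions \textbf{(C1)} and \textbf{(C2)} persist when $K$ decreases. They imply that every point of $A$ is a vertex of $\conv A$ and that $K\leq K^*$. If every point is a vertex, large balls show that they hold for small $K$. This proves (1).

In (2), $A$ lies on a sphere, so not on a line. A round sphere with finitely many points removed is not stable, as the constant function shows after a logarithmic cut-off. By (\ref{stable}), whose proof used only $K\leq K^*$, the small hull is never round. Round hulls exist exactly for $K\leq1/R^2$, so $K^*>1/R^2$. A non-round hull has a singular point, by Minkowski's theorem. It has all the symmetries of $A$, so it is singular at every point of $A$. Theorem \ref{exact} now gives the count.
\end{proof}

We end by returning to the setting of \cite{CMM}. For flat surfaces in $\Hy^3$ the analogue of $L$ has no term of order zero, and there is no second solution.

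\begin{pro}\label{flat}
A non-empty finite set $A\subset\Hy^3$ lies on at most one compact convex surface which is smooth and flat outside $A$.
\end{pro}
\begin{proof}
Let $\partial P$ and $\partial M$ be two such surfaces. By the Gauss equation, their principal curvatures satisfy $\kappa_1\kappa_2=1$. The function $d=\dist(\cdot,P)$ is locally $C^{1,1}$ outside $P$. For $p\in A$, let $C_p$ be the cone of points whose nearest point in $P$ is $p$. Off $P$ and the boundaries of these cones, $d$ is smooth. Its level surfaces have principal curvatures
$$\mu_i=\coth d\quad\text{inside }C_p,\qquad\mu_i=\frac{\kappa_i+\tanh d}{1+\kappa_i\tanh d}\quad\text{outside all the cones}.$$
In both cases $\mu_1\mu_2\geq1$.

A tangent plane of $\Sigma=\partial M\setminus P$ meets $M$ at only one point. So $\Sigma$ is transverse to the geodesics issuing from $p$, and it meets $\partial C_p$ in a set of zero area. Put $a=d|_{\partial M}$ and $c=\langle Dd,N\rangle$. By (\ref{amgm}), almost everywhere on $\Sigma$,
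$$\dv(B^{-1}\nabla a)=\tr(B^{-1}D^2d|_{T\Sigma})-2c\geq2|c|\sqrt{\mu_1\mu_2}-2c\geq0 .$$
Testing with $(a-\ep)^+$ shows that $a$ is locally constant where it is positive. As $\partial M$ is connected and $a=0$ on $A$, we get $a=0$. So $M\subset P$ and, by symmetry, $M=P$.
\end{proof}

\begin{remark}
Theorem \ref{two} is false in $\Hy^3$ for $K>0$. Consider the convex hull of two balls of radius $r$ whose centers are at distance $\rho>0$. Its boundary contains the cap $\cos\vartheta\leq\tanh r\,\tanh(\rho/2)$ of each sphere, where $\vartheta$ is measured from the direction of the other center. These caps are larger than hemispheres. Each can be replaced, without losing convexity, by the small cap with the same boundary on the same side. If $A$ is the closed band between the caps, we obtain four convex surfaces through $A$ with curvature $1/\sinh^2r$ outside $A$. We do not know whether the bound two holds in $\Hy^3$ when $A$ is finite.
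\end{remark}

\section{Appendix}

The mixed volume $V(P,Q,M)$ is symmetric, continuous and linear in each support function, so it extends to a trilinear form on $\cD$. It satisfies $V(\psi,M,M)=\frac13\int\psi\,dS_M$.

Minkowski's quadratic inequality states that
\begin{equation}\label{quad}
V(\psi,Q,M)^2\geq V(\psi,\psi,M)\,V(Q,Q,M)
\end{equation}
for all $\psi\in\cD$ and all convex bodies $Q,M$, see \cite[Section 7.6]{Sc}. Shenfeld and van Handel \cite[Theorem 2.2]{SvH} proved the following: if equality holds in (\ref{quad}) for $\psi=h_P$, with $P$ a convex body, then there are $\lambda\geq0$ and a linear function $\ell$ such that $h_P=\lambda h_Q+\ell$ at all $1$-extreme normal directions of $M$. The closure of the set of these directions contains the support of $S_M$, see \cite[Theorem 4.5.3]{Sc}. In Proposition \ref{split} we used these results in the following form.

\begin{teo}\label{mixed}
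Let $M$ be a convex body and $\phi,\psi\in\cD$.
\begin{enumerate}
\item If $\phi\psi=0$, then $V(\phi,\psi,M)=0$.
\item If $\int\psi\,dS_M=0$, then $V(\psi,\psi,M)\leq0$. In case of equality, $\psi$ agrees with a linear function on the support of $S_M$.
\end{enumerate}
\end{teo}
\begin{proof}
By continuity, it is enough to prove (1) when $h_M$ is smooth. With $W=\nabla^2h_M+h_MI$ on $\Sp^2$, one has
$$V(\phi,\psi,M)=\frac16\int_{\Sp^2}\big((\tr W)\,\phi\psi-\langle(\cof W)\nabla\phi,\nabla\psi\rangle\big)\,d\sigma .$$
This classical formula extends from smooth functions to $\cD$, because any support function is a uniform limit of smooth ones, whose gradients converge boundedly almost everywhere. The gradient of a Lipschitz function vanishes almost everywhere on its zero set. So the integrand vanishes almost everywhere when $\phi\psi=0$.

By (\ref{quad}) with $Q=M$, the form $V(\cdot,\cdot,M)$ is negative semidefinite on the hyperplane of $\cD$ orthogonal to $h_M$. This is the inequality in (2). In case of equality, $\psi$ is orthogonal to that hyperplane and to $h_M$, hence to all of $\cD$. Write $\psi=h_P-h_Q$, where $P$ and $Q$ are convex bodies. Then
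$$V(P,P,M)=V(P,Q,M)=V(Q,Q,M)>0,$$
so equality holds in (\ref{quad}) for $h_P$. Thus $h_P=\lambda h_Q+\ell$ on the support of $S_M$. Integrating against $S_M$, and using $\int\ell\,dS_M=0$, we find $\lambda=1$.
\end{proof}

\end{document}
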